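# Non-approachable points of any cofinality: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakob and Poveda proved that $\aleph_{\gamma+1}\cap\operatorname{cof}(\mu)\notin I[\aleph_{\gamma+1}]$ is consistent for any singular $\aleph_\gamma$ and any regular $\mu\in(\operatorname{cf}\gamma,\aleph_\gamma)$. We give a short, self-contained proof from one supercompact cardinal. The method also proves and strengthens their theorem that approachability can fail at every singular cardinal.

## 1. Introduction

A set $S\subseteq\delta^+$ belongs to Shelah's *approachability ideal* $I[\delta^+]$ if there are a sequence $\bar a=\langle a_\xi:\xi<\delta^+\rangle$ of bounded subsets of $\delta^+$ and a club $C$ with the following property. Every $\rho\in S\cap C$ has a cofinal subset of order type $\operatorname{cf}\rho$ whose proper initial segments all lie in $\{a_\xi:\xi<\rho\}$.

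Shelah [12] obtained $\aleph_{\omega+1}\cap\operatorname{cof}(\omega_1)\notin I[\aleph_{\omega+1}]$ from a supercompact cardinal, and he asked about larger cofinalities. Jakob and Levine [7] obtained each cofinality $\omega_n$, $n\ge1$, from infinitely many supercompacts. Jakob [6] treated all singular cardinals of countable cofinality at once. The general case is the main theorem of [8].

**Theorem A (Jakob–Poveda).** *Assume GCH and that there is a supercompact cardinal. Given a singular cardinal $\aleph_\gamma$ and a regular $\mu\in(\operatorname{cf}\gamma,\aleph_\gamma)$, there is a model of ZFC in which $\aleph_{\gamma+1}\cap\operatorname{cof}(\mu)\notin I[\aleph_{\gamma+1}]$.*

The proof in [8], the only one I know of, uses a Laver preparation and an additional sequence of measurable cardinals above the supercompact. These are collapsed to obtain ideals with closed dense sets, from which a Prikry-type product is built. Its analysis needs a strong Prikry property and Foreman's game characterization of distributivity.

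We use none of these. Theorem A will follow from the next statement.

**Theorem 1.** *Let $\lambda$ be supercompact, let $\mu<\lambda$ be regular, and let $\delta>\lambda$ be a strong limit cardinal with $\operatorname{cf}\delta<\mu$. There is a forcing $\mathbb P$ of size less than $\lambda$, adding no subsets of $\mu$, such that $\mathbb P*\operatorname{Coll}(\mu,{<}\lambda)$ forces $\delta^+\cap\operatorname{cof}(\mu)\notin I[\delta^+]$.*

As in [8], the problem reduces to the following task for a suitable singular $\kappa<\lambda$. We must give $\kappa^+$ cofinality $\mu$ without adding a cofinal set whose initial segments are covered by ground-model sets of a fixed size below $\kappa$.

The new observation (Lemma 3.1) is that a chain condition does this work. Suppose a $\kappa^+$-c.c. forcing gives a regular $\theta<\kappa$ cofinality less than $\mu$. Then, after the Lévy collapse, every cofinal subset of $\kappa^+$ has a limit point of ground-model cofinality $\theta$. No ground-model set of size less than $\theta$ covers that initial segment.

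So it suffices to singularize all large regular $\theta<\kappa$ by $\kappa^+$-c.c. forcing. The forcings of Gitik–Sharon [5] and Sinapova [13] do this. Section 4 constructs a version whose Prikry property has a very short proof.

Sections 2–5 contain the whole proof of Theorem A and use only textbook facts. Section 6, which is not needed for Theorem A, iterates the construction to prove the following.

**Theorem 2.** *If there is a proper class of supercompact cardinals, then there is a model of ZFC in which, for every singular $\delta$, we have $\delta^+\cap\operatorname{cof}(\mu)\notin I[\delta^+]$ for all sufficiently large regular $\mu<\delta$. If $\delta=\aleph_\tau$ with $\tau$ regular, this holds for all regular $\mu\in(\tau,\delta)$.*

The second theorem of [8] gives this for unboundedly many $\mu<\delta$. The last sentence of Theorem 2 answers [8, Question 5.1] for the cardinals $\aleph_\tau$ with $\tau$ regular and uncountable, such as $\aleph_{\omega_1}$.

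**Conventions.** $q\le p$ means that $q$ is stronger. A cardinal is *${<}\kappa$-supercompact* if it is $\theta$-supercompact for all $\theta<\kappa$. A *$\theta$-supercompactness embedding* for $\lambda$ is an elementary $e:V\to M$ with critical point $\lambda$, $e(\lambda)>\theta$ and ${}^\theta M\subseteq M$.

## 2. Thin sets and covered sets

The arguments in this section are essentially Shelah's [12]; see also [2, 6].

Fix a singular cardinal $\delta$ of cofinality $\tau$. Write each $\beta<\delta^+$ as an increasing union $\bigcup_{i<\tau}E_i(\beta)$, with $\sup_\beta|E_i(\beta)|<\delta$ for each $i$. Define recursively
$$D_i(\beta)=E_i(\beta)\cup\bigcup_{\xi\in E_i(\beta)}D_i(\xi).$$
Then $\beta$ is the increasing union of the sets $D_i(\beta)$, we have $\sup_\beta|D_i(\beta)|<\delta$ for each $i$, and
$$\xi\in D_i(\beta)\ \Longrightarrow\ D_i(\xi)\subseteq D_i(\beta).\tag{1}$$
We keep $D$ and $\tau$ fixed when passing to extensions.

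Let $X$ be a bounded subset of $\delta^+$ of limit order type.

- $X$ is **$\kappa$-thin** if it has order type $\kappa^+$ and $\sup_{\beta\in X}|X\cap D_i(\beta)|<\kappa$ for each $i<\tau$. Let $S_\kappa$ be the set of suprema of $\kappa$-thin sets.
- $X$ is **covered** if there are $k<\tau$ and a cofinal $B\subseteq X$ such that each proper initial segment of $B$ is contained in $D_k(\beta)$ for some $\beta\in X$.

Thinness and $S_\kappa$ are computed in the ground model. Whether $X$ is covered depends on the model in which we look for $B$.

**Lemma 2.1.** *Let $\tau<\lambda<\delta$, and let $e:V\to M$ be a $\delta^+$-supercompactness embedding for $\lambda$. If $K\subseteq\lambda$ is a set of cardinals with $\delta\in e(K)$, then $S_\kappa$ is stationary for some $\kappa\in K$.*

*Proof.* The set $X=e[\delta^+]$ belongs to $M$, and $X\cap e(D)_i(e(\beta))=e[D_i(\beta)]$. So, in $M$, $X$ is $\delta$-thin with respect to $e(D)$. Also $\sup X\in e(C)$ for every club $C\subseteq\delta^+$. By elementarity, $\bigcup_{\kappa\in K}S_\kappa$ meets every club. Since $|K|<\delta$, some $S_\kappa$ is stationary. ∎

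**Lemma 2.2.** *Work in an extension in which $\delta$ is a strong limit cardinal and $\delta^+$ is preserved. Let $\mu\in(\tau,\delta)$ be regular, and let $S\subseteq\delta^+\cap\operatorname{cof}(\mu)$ be a stationary set in $I[\delta^+]$. Then there is $\rho\in S$ all of whose cofinal subsets are covered.*

*Proof.* Let $\bar a$ and $C$ witness $S\in I[\delta^+]$. For large $\chi$, take $N\prec H(\chi)$ with $\delta\cup\{\bar a,C,D\}\subseteq N$ and $\rho=N\cap\delta^+\in S$. Then $\rho\in C$. So $\rho$ has a cofinal subset $A$ of order type $\mu$ whose proper initial segments belong to $N$. All subsets of these segments belong to $N$ too, since $2^\mu<\delta$.

As $\mu>\tau$, there is $i$ such that $A'=A\cap D_i(\rho)$ is cofinal in $\rho$. Each proper initial segment of $A'$ belongs to $N$ and is contained in $D_i(\rho)$. By elementarity it is contained in $D_i(v)$ for some $v<\rho$.

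Let $X\subseteq\rho$ be cofinal. For $x\in X$, let $u_x$ be the least element of $A'$ above $x$. Choose $v_x<\rho$ with $A'\cap(u_x+1)\subseteq D_i(v_x)$, and choose $w_x\in X$ above $v_x$. Then choose $k_x\in[i,\tau)$ with $x\in D_{k_x}(u_x)$ and $v_x\in D_{k_x}(w_x)$.

The map $x\mapsto k_x$ has a constant value $k$ on some cofinal $B\subseteq X$. For $x'\le x$ in $B$,
$$x'\in D_k(u_{x'}),\qquad u_{x'}\in D_k(v_x),\qquad v_x\in D_k(w_x).$$
By (1), $B\cap(x+1)\subseteq D_k(w_x)$. ∎

## 3. The key lemma

The next lemma is a relative of Shelah's theorem that closed forcing preserves approachable stationary sets [12].

**Lemma 3.1.** *Let $\theta<\nu$ be regular in $V$, and let $W$ be a $\nu$-c.c. extension of $V$. Suppose that, in $W$, $\mu$ is regular, $\operatorname{cf}\theta<\mu$, and $\mathbb C$ is a ${<}\mu$-closed forcing. Then $\mathbb C$ forces that every unbounded subset of $\nu$ has a limit point $\eta<\nu$ with $\operatorname{cf}^V(\eta)=\theta$.*

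*Proof.* Work in $W$. Let $q$ force that $\dot B\subseteq\nu$ is unbounded. Fix a cofinal $c\subseteq\theta$ of order type less than $\mu$, and put $T=({}^{<\theta}\nu)^V$.

By recursion on $\zeta\in c$, choose for each $t\in T$ of length $\zeta+1$ a condition $q_t\le q$ and an ordinal $F(t)\in(t(\zeta),\nu)$ such that
$$q_t\Vdash F(t)\in\dot B,\qquad\text{and}\qquad q_t\le q_{t\restriction(\xi+1)}\ \text{ for all }\xi\in c\cap\zeta.$$
This is possible because these earlier conditions form a decreasing sequence of length less than $\mu$. Put $F(t)=0$ for all other $t\in T$.

By the chain condition there is $F^*:T\to\nu$ in $V$ with $F\le F^*$ pointwise. In $V$, build an increasing $b:\theta\to\nu$ with $b(\zeta)>F^*(b\restriction\zeta)$ for all $\zeta$. Its supremum $\eta<\nu$ has $V$-cofinality $\theta$.

For $\zeta\in c$ we have
$$b(\zeta)<F(b\restriction(\zeta+1))<b(\zeta+1).$$
The decreasing sequence $\langle q_{b\restriction(\zeta+1)}:\zeta\in c\rangle$ has a lower bound. That bound forces $\eta$ to be a limit point of $\dot B$. ∎

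**Corollary 3.2.** *Let $\kappa$ be a limit cardinal and let $X$ be $\kappa$-thin. Let $W$ be a $\kappa^+$-c.c. extension in which $\mu$ is regular and all sufficiently large $V$-regular $\theta<\kappa$ have cofinality less than $\mu$. Then $X$ is not covered in any ${<}\mu$-closed forcing extension of $W$.*

*Proof.* Suppose $k$ and $B$ witness that $X$ is covered. Choose $\theta$ as in the hypothesis with $|X\cap D_k(\beta)|^V<\theta$ for all $\beta\in X$. Identify $X$ with $\nu=(\kappa^+)^V$ by its increasing enumeration.

Lemma 3.1 gives $\eta<\nu$ of $V$-cofinality $\theta$ in which $B\cap\eta$ is cofinal. But $B\cap\eta$ is contained in some $X\cap D_k(\beta)$ with $\beta\in X$. This set lies in $V$ and has size less than $\theta$ there, a contradiction. ∎

## 4. The singularizing forcing

**Proposition 4.1.** *Let $\kappa$ be a strong limit cardinal, let $\tau=\operatorname{cf}\kappa\le\mu<\alpha<\kappa$ be cardinals, and let $\alpha$ be ${<}\kappa$-supercompact. There is a $\kappa^+$-c.c. forcing $\mathbb P(\mu,\alpha,\kappa)$ of size at most $2^\kappa$ which adds no subsets of $\mu$ and forces $\operatorname{cf}\theta\le\tau$ for every $V$-regular $\theta\in[\alpha,\kappa)$.*

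The forcing is a version of Sinapova's [13], which builds on [5] and on Magidor forcing [11]. We present it by open sets, following the folklore view of the Prikry property as extremal disconnectedness.

### Models and measures

Choose increasing regular cardinals $\chi_i>\alpha$, for $i<\tau$, cofinal in $\kappa$, so that the sets $H_i=H(\chi_i)$ satisfy $\mathcal P(H_j)\in H_i$ whenever $j<i$. Let $U_i$ be a normal fine $\alpha$-complete ultrafilter on $\mathcal P_\alpha(H_i)$.

Define recursively the set $Y_i\subseteq H_i$ of *models of level $i$*. These are the $y\prec H_i$ of size less than $\alpha$ such that:

- $\alpha\in y$, and $y\cap\alpha$ is an ordinal greater than $\mu$;
- for each $j<i$, we have $H_j,U_j,Y_j\in y$, and every subset of $y\cap H_j$ has the form $A\cap y$ with $A\in y$.

If $e$ is the ultrapower map of $U_i$, then $e[H_i]\in e(Y_i)$. For the last requirement, note that every subset of $e[H_j]$ has the form $e[A]=e(A)\cap e[H_i]$ with $A\subseteq H_j$. Hence $Y_i\in U_i$, and we regard $U_i$ as an ultrafilter on $Y_i$.

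The sets $Y_i$ are pairwise disjoint. If $y\in z$ are models, then $y\subseteq z$, because $|y|<\alpha$ and $z\cap\alpha$ is an ordinal.

For a model $z$ of level greater than $i$, put
$$U_i^z=\{A\cap z:A\in U_i\cap z\}.$$
We also allow $z=V$, with $U_i^V=U_i$. In either case:

- **(U1)** $U_i^z$ is a $\mu^+$-complete ultrafilter on $Y_i\cap z$.
- **(U2)** Each $x\in H_i\cap z$ belongs to $U_i^z$-almost every $y$.
- **(U3)** If $B\subseteq H_i\cap z$ and $A_x\in U_i^z$ for all $x\in B$, then $U_i^z$-almost every $y$ lies in $A_x$ for all $x\in B\cap y$.

For $z=V$ these are completeness, fineness and normality. For a model $z$, let $\pi$ be its transitive collapse. The range of $\pi$ contains every subset of $\pi(H_i)$. Since $\pi(H_i)$ is closed under pairs, the range also contains a code for every family of such subsets indexed by a subset of $\pi(H_i)$. By elementarity, therefore, $\pi(U_i)$ is a normal fine $\pi(\alpha)$-complete ultrafilter in $V$. Its copy under $\pi^{-1}$ is $U_i^z$.

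### Stems

A *stem* is a finite set of models of distinct levels, each an element of all those of higher level. Let $\Sigma$ be the set of stems, so $|\Sigma|\le\kappa$.

Suppose that the stem $s$ has no model of level $i$. Let $z(s,i)$ be its lowest model of level greater than $i$, or $V$ if there is none. Put $U_{s,i}=U_i^{z(s,i)}$. By (U2), $s\cup\{y\}$ is a stem for $U_{s,i}$-almost every $y$.

For $A\subseteq\Sigma$, define $L_iA\subseteq\Sigma$ by
$$s\in L_iA\iff\begin{cases}s\in A,&\text{if $s$ has a model of level $i$},\\ \{y:s\cup\{y\}\in A\}\in U_{s,i},&\text{otherwise.}\end{cases}$$
By (U1), $L_i$ preserves complements and intersections of at most $\mu$ sets.

**Lemma 4.2.** *$L_jL_i=L_iL_j$ for all $i,j<\tau$.*

*Proof.* Let $j<i$. Both sides preserve complements, so it suffices to show $L_jL_iA\subseteq L_iL_jA$. Let $s\in L_jL_iA$. If $s$ has a model of level $i$ or $j$, the corresponding operator acts trivially on all stems containing $s$, and we are done.

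Otherwise put $z=z(s,i)$. There is $B\in U_{s,j}$ such that, for each $x\in B$, we have $s\cup\{x,y\}\in A$ for $U_i^z$-almost every $y$. Since $B\subseteq H_i\cap z$, (U3) shows that almost every $y$ satisfies
$$s\cup\{x,y\}\in A\quad\text{for all }x\in B\cap y.$$
It remains to see that $B\cap y\in U_{s\cup\{y\},j}$ for almost every $y$.

If $z(s,j)$ is a model of level less than $i$, then $B\subseteq z(s,j)\subseteq y$ for almost every $y$, and the ultrafilter is still $U_{s,j}$.

Otherwise $z(s,j)=z$, so $B=B'\cap z$ for some $B'\in U_j\cap z$. By (U2), $B'\in y$ for almost every $y$. For such $y$ we have $B\cap y=B'\cap y\in U_j^y=U_{s\cup\{y\},j}$. ∎

### Conditions

Call $A\subseteq\Sigma$ *open* if $A\subseteq L_iA$ for all $i$. Arbitrary unions of open sets are open, and so are intersections of at most $\mu$ open sets.

Let $\mathbb P(\mu,\alpha,\kappa)$ consist of the nonempty open sets, ordered by inclusion. Two conditions are compatible exactly when they intersect. As $|\Sigma|\le\kappa$, the forcing is $\kappa^+$-c.c. and has size at most $2^\kappa$.

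**Lemma 4.3 (Prikry property).** *For every sentence $\varphi$ of the forcing language, every stem belongs to a condition deciding $\varphi$.*

*Proof.* Let $A_0$ be the union of all conditions forcing $\varphi$, and $A_1$ the union of all conditions forcing $\neg\varphi$. These are disjoint open sets, and every condition meets one of them.

The set $L_iA_0$ is open, because $L_iA_0\subseteq L_iL_jA_0=L_jL_iA_0$ for every $j$. It misses $A_1$, because $L_iA_0\cap A_1\subseteq L_i(A_0\cap A_1)=\emptyset$. So it is empty or forces $\varphi$, and hence $L_iA_0\subseteq A_0$. Likewise $L_iA_1\subseteq A_1$.

Taking complements, we see that $\Sigma\setminus(A_0\cup A_1)$ is open. It meets neither $A_0$ nor $A_1$, so it is empty. ∎

*Proof of Proposition 4.1.* Let $A$ be a condition and $\dot x$ a name for a subset of $\mu$. Fix $s\in A$. For each $\xi<\mu$, take a condition containing $s$ that decides whether $\xi\in\dot x$. The intersection of $A$ with all these conditions is a condition deciding $\dot x$. So no subsets of $\mu$ are added.

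For a model $y$, the set $[y]=\{s\in\Sigma:y\in s\}$ is a condition. Distinct models of the same level give disjoint conditions. So, for a generic filter $G$, the family $\mathcal Y=\{y:[y]\in G\}$ has at most one model of each level.

This family covers $\kappa$. Indeed, given a condition $A$ and $\xi<\kappa$, pick $s\in A$ and a level $i$ above all levels in $s$ with $\xi<\chi_i$. By openness and (U2), there is $y\in Y_i$ with $\xi\in y$ and $s\cup\{y\}\in A$. Then $A\cap[y]$ is a condition forcing $\xi\in\bigcup\mathcal Y$.

If $\theta\in[\alpha,\kappa)$ is regular in $V$, each $y\in\mathcal Y$ has bounded intersection with $\theta$. Hence $\operatorname{cf}\theta\le\tau$ in $V[G]$. ∎

## 5. Proof of the main theorem

*Proof of Theorem 1.* Put $\tau=\operatorname{cf}\delta$ and fix $D$ as in Section 2. Let $K$ be the set of strong limit cardinals $\kappa<\lambda$ of cofinality $\tau$ for which some $\alpha\in(\mu,\kappa)$ is ${<}\kappa$-supercompact.

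Let $e:V\to M$ be a $\delta^+$-supercompactness embedding for $\lambda$. Since $\delta$ is a strong limit and $H(\delta)\subseteq M$, the cardinal $\lambda$ is ${<}\delta$-supercompact in $M$. So $\delta\in e(K)$. By Lemma 2.1, $S_\kappa$ is stationary for some $\kappa\in K$.

Let $\alpha$ witness $\kappa\in K$, put $\mathbb P=\mathbb P(\mu,\alpha,\kappa)$, and force with $\mathbb P*\operatorname{Coll}(\mu,{<}\lambda)$. This forcing has a dense subset of size $\lambda<\delta$. So $\delta$ remains a strong limit, $\delta^+$ is preserved, and $S_\kappa$ remains stationary.

The cardinal $(\kappa^+)^V$ is regular after $\mathbb P$, so it has cofinality $\mu$ after the collapse. Thus $S_\kappa\subseteq\delta^+\cap\operatorname{cof}(\mu)$ in the final model.

By Proposition 4.1 and Corollary 3.2, every $\rho\in S_\kappa$ has a cofinal subset that is not covered. By Lemma 2.2, $S_\kappa\notin I[\delta^+]$. Hence $\delta^+\cap\operatorname{cof}(\mu)\notin I[\delta^+]$. ∎

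*Proof of Theorem A.* Let $\lambda$ be supercompact. We may assume $\mu<\lambda$. Otherwise, replace $V$ by the target model of an $\aleph_{\gamma+1}$-supercompactness embedding $e$ for $\lambda$. That model satisfies GCH, has the same cardinals and cofinalities up to $\aleph_{\gamma+1}$, and has the supercompact cardinal $e(\lambda)>\mu$.

Write $\mu=\aleph_\beta$ and $\gamma=\beta+\varepsilon$. Then $\varepsilon$ is a limit ordinal of cofinality $\operatorname{cf}\gamma$. By GCH, $\delta=\lambda^{+\varepsilon}$ is a strong limit, and $\operatorname{cf}\delta=\operatorname{cf}\gamma<\mu$.

Apply Theorem 1. The forcing preserves cardinals and cofinalities up to $\mu$, makes $\lambda=\aleph_{\beta+1}$, and preserves all larger cardinals. So $\mu$ and $\operatorname{cf}\gamma$ keep their values, and $\delta$ becomes $\aleph_{\beta+1+\varepsilon}=\aleph_\gamma$. ∎

## 6. All singular cardinals at once

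We now prove Theorem 2. The use of Magidor iterations and term forcing follows [6, 8].

### Standard tools

A forcing is of *Prikry type* if it has a suborder $\le^*$ such that every condition has a $\le^*$-extension deciding any given sentence. In a *Magidor iteration* of such forcings, supports are full. The relation $q\le p$ means that $q\restriction\zeta\Vdash q(\zeta)\le p(\zeta)$ for all $\zeta$, with $\le^*$ in place of $\le$ for all but finitely many $\zeta$. We write $q\le^*p$ if there are no exceptions.

We use three known results.

**(a)** (Apter [1].) There is a class forcing extension in which every ground-model supercompact $\lambda$ is *indestructible*: it remains supercompact after any ${<}\lambda$-directed closed set forcing.

**(b)** (Lévy–Solovay [9], in its standard form for supercompactness.) Forcing of size less than $\alpha$ preserves the $\theta$-supercompactness of $\alpha$.

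**(c)** (Magidor [10]; see [4, §6.1].) A Magidor iteration is of Prikry type, and so are its tails over the intermediate models. Consequently, a stretch of the iteration adds no subsets of an ordinal $\sigma$ if each of its iterands has $\le^*$-lower bounds for $\le^*$-decreasing sequences of length at most $\sigma$.

For Lévy collapses, let $\le^*$ be $\le$. For $\mathbb P(\mu,\alpha,\kappa)$, use the equivalent forcing of pairs $(s,A)$ with $s\in A$, preordered by inclusion of the open sets, and let $\le^*$ keep $s$ fixed. It is of Prikry type by Lemma 4.3. Any $\mu$ conditions with the same stem have a common $\le^*$-extension.

### The iteration

By (a), assume there is a proper class of indestructible supercompacts. Assume also global choice, which can be forced without adding sets.

Put $\mu_0=\omega_1$. Let $\lambda_\xi<\lambda'_\xi$ be the first two indestructible supercompacts above $\mu_\xi$, and put $\mu_{\xi+1}=(\lambda'_\xi)^+$. For limit $\eta$, put $\delta_\eta=\sup_{\xi<\eta}\mu_\xi$ and $\mu_\eta=\delta_\eta^+$. We may assume that every $\delta_\eta$ is singular. Otherwise cut the universe at the first regular one, which is inaccessible.

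Let $\kappa(\alpha)$ be the unique strong limit $\kappa>\alpha$, if there is one, such that $\alpha$ is ${<}\kappa$-supercompact but not $\kappa^+$-supercompact. Define $Z_\xi\subseteq(\mu_\xi,\lambda_\xi)$ recursively, putting $\alpha\in Z_\xi$ when:

- $\kappa(\alpha)$ exists, is below $\lambda_\xi$, and has cofinality less than $\mu_\xi$;
- some $\alpha'\in(\alpha,\kappa(\alpha))$ is ${<}\kappa(\alpha)$-supercompact;
- $\kappa(\beta)<\alpha$ for all $\beta\in Z_\xi\cap\alpha$.

Let $\langle\mathbb R_\zeta:\zeta\in\mathrm{Ord}\rangle$ be the Magidor iteration that uses $\mathbb P(|\alpha|,\alpha',\kappa(\alpha))$ at stage $\alpha\in Z_\xi$, uses $\operatorname{Coll}(\mu_\xi,\lambda'_\xi)$ at stage $\lambda_\xi$, and is trivial elsewhere. We identify names that are forced to be equal.

Inductively $|\mathbb R_\alpha|\le2^\alpha<\alpha'$ for $\alpha\in Z_\xi$, so by (b) the iterand is defined. Likewise $|\mathbb R_{\lambda_\xi}|\le2^{\lambda_\xi}$ and $|\mathbb R_{\mu_{\xi+1}}|\le\lambda'_\xi$.

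**Lemma 6.1.** *Every $\mu_\xi$ remains regular at all stages. If $\delta=\delta_\eta$, then $\mathbb R_\delta$ is a projection of a product $\mathbb M\times\prod_{\xi<\eta}\mathbb T_\xi$ such that:*

1. *$\mathbb T_\xi$ is ${<}\mu_\xi$-directed closed and has size at most $\lambda'_\xi$;*
2. *the full product $\mathbb T=\prod_{\xi<\eta}\mathbb T_\xi$ preserves $\delta^+$ and keeps $\delta$ a strong limit;*
3. *below any condition, $\mathbb M$ is a union of $\delta$ sets of pairwise compatible conditions.*

*Proof.* We argue by induction. If $\mu_\xi$ is regular after $\mathbb R_{\mu_\xi}$, it stays regular, by (c) and the closure of the collapse at $\lambda_\xi$. For non-limit $\xi$ it is regular after $\mathbb R_{\mu_\xi}$ by the size of that forcing.

Let $\eta$ be a limit and $\delta=\delta_\eta$. Reorder $\mathbb R_\delta$ by requiring the coordinatewise inequalities to be forced by every condition, not just by $q\restriction\zeta$. The identity is a projection from this term order. Indeed, given $q\le p$, replace each $q(\zeta)$ by a name equal to $q(\zeta)$ if $q\restriction\zeta$ is in the generic filter, and to $p(\zeta)$ otherwise. The result is below $p$ in the term order and below $q$ in $\mathbb R_\delta$.

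The term order is a product. Let $\mathbb T_\xi$ be its coordinate $\lambda_\xi$, and let $\mathbb M$ consist of the remaining coordinates. Item 1 follows from the closure and size of the collapse.

For item 2, write $\mathbb T=\mathbb T_{\le\xi}\times\mathbb T_{>\xi}$. The first factor has size at most $\lambda'_\xi$, and the second is ${<}(\lambda'_\xi)^+$-closed. So $\mathbb T$ preserves $(\lambda'_\xi)^+$, adds fewer than $\delta$ subsets of $\lambda'_\xi$, and leaves the cofinality of $(\delta^+)^V$ above $\lambda'_\xi$. This holds for all $\xi<\eta$, and $\delta$ is singular, so item 2 follows.

For item 3, assign to each extension of a given $m\in\mathbb M$ its restriction to the finite set of exceptional coordinates. There are at most $\delta$ such restrictions. Two extensions with the same restriction are compatible, since at the other coordinates they have the same stems.

By items 2 and 3, $\mathbb R_\delta$ preserves $\delta^+=\mu_\eta$. This completes the induction. ∎

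Force with $\mathbb R=\bigcup_\zeta\mathbb R_\zeta$, where $q$ extends $p\in\mathbb R_\zeta$ if $q$ has length at least $\zeta$ and $q\restriction\zeta\le p$.

This forcing is pretame. Given $p\in\mathbb R_\zeta$ and a dense class, choose a set $d$ of extensions of $p$ in the class whose restrictions to $\zeta$ form a maximal antichain below $p$. Pad their tails to a common length and mix them. This gives an end-extension of $p$ below which $d$ is predense. Chains of end-extensions have unions, so we can do this for any set-indexed family of dense classes.

Pretame forcing preserves ZFC minus Power Set [3, Chapter 2], and Power Set holds by (c). Let $G$ be generic, with restrictions $G_\zeta$. In $V[G]$, the uncountable regular cardinals are the $\mu_\xi=\aleph_{\xi+1}$. The singular cardinals are the $\delta_\eta=\aleph_\eta$, and they are strong limits.

### Proof of Theorem 2

Fix a limit $\eta$ and $\xi<\eta$ with $\operatorname{cf}^V(\eta)<\mu_\xi$. Write $\delta=\delta_\eta$, $\mu=\mu_\xi$ and $\lambda=\lambda_\xi$, and fix $D\in V$ as in Section 2. We show that $\delta^+\cap\operatorname{cof}(\mu)\notin I[\delta^+]$ in $V[G]$. This gives both assertions, since $\operatorname{cf}^V(\eta)<\delta$, and $\operatorname{cf}^V(\eta)=\eta$ when $\eta$ is regular in $V[G]$.

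*Step 1: $S_{\kappa(\alpha)}$ is stationary in $V[G]$ for some $\alpha\in Z_\xi$.*

Enlarge $V[G_\delta]$ to an extension by $\mathbb M\times\mathbb T$, and let $V_1$ be the intermediate extension by $\mathbb T_{>\xi}$. In $V_1$, both $\lambda$ and $\lambda'_\xi$ are supercompact. No $\lambda$-sequences of ordinals have been added. So $V_1$ agrees with $V$ about $Z_\xi$, about $\kappa(\alpha)$ for $\alpha\in Z_\xi$, and about $S_\kappa$ for $\kappa<\lambda$.

In $V_1$, choose a normal fine ultrafilter on $\mathcal P_\lambda(\delta^+)$ whose ultrapower $e:V_1\to M$ has $e(\lambda)$ least. Then $\lambda$ is not $\delta^+$-supercompact in $M$. Indeed, by the closure of $M$, a witnessing ultrafilter would also be one in $V_1$. Its ultrapower would send $\lambda$ below the $M$-inaccessible $e(\lambda)$.

Both $\lambda$ and $\lambda'_\xi$ are ${<}\delta$-supercompact in $M$. So $\kappa^M(\lambda)=\delta$. Also $e(Z_\xi)\cap\lambda=Z_\xi$, and $\kappa^M(\beta)=\kappa(\beta)<\lambda$ for $\beta\in Z_\xi$. Hence $\lambda\in e(Z_\xi)$.

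Apply Lemma 2.1 in $V_1$ with $K=\{\kappa(\alpha):\alpha\in Z_\xi\}$. We obtain $\alpha\in Z_\xi$ such that $S_\kappa$ is stationary in $V_1$, where $\kappa=\kappa(\alpha)$.

The remaining forcing $\mathbb M\times\mathbb T_{\le\xi}$ is $\delta^+$-c.c. in $V_1$ below any condition. So $S_\kappa$ is stationary in the product extension, and hence in $V[G_\delta]$. The later stages add no subsets of $\delta^+$, apart from the ${<}\delta^+$-closed collapse at $\lambda_\eta$, which preserves stationary subsets of $\delta^+$. So $S_\kappa$ is stationary in $V[G]$.

*Step 2: for this $\kappa$, no $\kappa$-thin set $X$ is covered in $V[G]$.*

The model $V[G_{\alpha+1}]$ satisfies the hypotheses on $W$ in Corollary 3.2. The next nontrivial stage is an inaccessible above $\kappa$. So, by (c), passing to $V[G_\lambda]$ adds no subsets of $(2^\kappa)^V$, and hence no functions $F:T\to\nu$ as in Lemma 3.1, where $\nu=(\kappa^+)^V$. The chain condition was used there only to bound $F$. Therefore the conclusion of Corollary 3.2 also holds for $W=V[G_\lambda]$.

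It follows that $X$ is not covered in $V[G_{\lambda+1}]$. In that model $|X|=\operatorname{cf}(\sup X)=\mu$. No subsets of $\mu$ are added later, so both facts persist to $V[G]$.

Thus $S_\kappa$ is a stationary subset of $\delta^+\cap\operatorname{cof}(\mu)$ in $V[G]$, and Lemma 2.2 gives $S_\kappa\notin I[\delta^+]$. ∎
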